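\documentclass[11pt]{article}
\usepackage[left=2.7cm,right=2.7cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
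\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Eta}{\boldsymbol{\eta}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tbV}{\widetilde{\bV}}
\newcommand{\tbZ}{\widetilde{\bZ}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\bE}{\bar{\E}}
\newcommand{\jp}{\mathrm{j}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Robust Filtering for Jump-Diffusions without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
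\maketitle

\begin{abstract}
We construct robust versions of the filter for correlated multidimensional jump-diffusions of arbitrary jump activity, without assuming that the jump coefficients or the jump intensity are separable. For coefficients which are merely measurable in the jump mark, and under a tail condition on the signal, the filter is a locally Lipschitz function of a rough path with values in a Sobolev space. For coefficients which are smooth in the mark, a finite-dimensional rough path suffices and no tail condition is needed. For additive observation noise, under a mild condition on the support of the L\'evy measure, we determine exactly when the filter is a continuous function of the rough path lift of the observation itself. This happens if and only if small jumps and Brownian increments have the same first order effect on the signal and on the likelihood.
\end{abstract}

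\noindent
Keywords: robust stochastic filtering, c\`adl\`ag rough paths, rough drivers, Poisson random measures.

\noindent
MSC 2020 classification: 60L20, 60G35.

\tableofcontents

\section{Introduction}

The object of filtering theory is the conditional law $\pi_t$ of a hidden signal $X_t$, given the history of an observed process $Y$; see \cite{BainCrisan}. As a function of the observed path, $\pi_t$ is only determined up to a null set, and sampled or interpolated data typically lie in a null set. Clark \cite{Clark} therefore asked for a \emph{robust} version of the filter, meaning one which depends continuously on the data.

We study this question for the model
\begin{equation}\label{eq:model}
\begin{split}
\d X_t &= b_1(t,X_t,Y_t) \dd t + \sigma_0(t,X_t,Y_t) \dd B_t + \sigma_1(t,X_t,Y_t) \dd W_t\\
&\quad + \int_{\U_1} f_1(t,X_{t-},Y_{t-},u) \, \tN_1(\d t,\d u) + \int_{\U_2} f_2(t,X_{t-},Y_{t-},u) \, \tN_2(\d t,\d u),\\
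\d Y_t &= b_2(t,X_t,Y_t) \dd t + \sigma_2(t,Y_t) \dd W_t + \int_{\U_2} f_3(t,Y_{t-},u) \, \tN_2(\d t,\d u).
\end{split}
\end{equation}
Here $B$ and $W$ are independent Brownian motions, and $\tN_1$, $\tN_2$ are compensated random measures, with compensators $\nu_1(\d u) \dd t$ and $\lambda(t,X_{t-},u) \, \nu_2(\d u) \dd t$ respectively.

Without jumps the picture is well understood. For uncorrelated noise the filter is continuous in the uniform topology \cite{Clark, ClarkCrisan}. For correlated noise this fails, but Crisan, Diehl, Friz and Oberhauser \cite{CDFO} proved continuity with respect to the rough path lift $\bY$ of the observation. Later treatments include \cite{DOR} and \cite{BFLZ}, the latter based on the rough stochastic differential equations (rough SDEs) of Friz, Hocquet and L\^e \cite{FHL}.

The first robustness theorem for \eqref{eq:model} is due to Allan, Pieper and Teichmann \cite{APT}, who use the c\`adl\`ag rough SDEs of \cite{AP}. They assume that the jump data are \emph{separable}, that is,
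\begin{equation}\label{eq:separable}
f_2 = h_2(t,x,y) g_2(t,u), \qquad f_3 = h_3(t,y) g_3(t,u), \qquad \log \lambda = h_4(t,x) g_4(t,u),
\end{equation}
or finite sums of such products, with $g_4$ integrable. They show that the filter is then locally Lipschitz in the lift of a finite-dimensional process $G$, made up of the observed Brownian motion and the compensated sums of $g_2$, $g_3$ and $g_4$. Srinivasan, Gupta and Honnappa \cite{SGH} remove separability when there are finitely many jumps. For infinite activity they also assume it, and they point out that the density of sums of products does not guarantee a robust limit.

Two questions remain. Is the filter robust for non-separable coefficients when the activity is infinite? And can one, as in \cite{CDFO}, use the lift $\bY$ of the observation itself? On the second question, \cite{APT} gives one special case in which $\bY$ suffices. We address both questions.

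Our first result (Theorem~\ref{thm:general}) assumes no structure at all in $(t,u)$. The coefficients of the observed noise are only required to be measurable, with square integrable $C^3_b$ norms in the state variable. We regard the observed noise as a martingale with values in a weighted Sobolev space, and lift it to a rough path. Under a tail condition on the signal, the filter has all three continuity properties obtained in \cite{APT}: it is locally Lipschitz uniformly in time, locally Lipschitz in $p$-variation, and continuous in the Skorokhod topology.

Our second result (Theorem~\ref{thm:finite}) gives the same conclusions for a \emph{finite-dimensional} rough path, with no tail condition, whenever the coefficients have a second order expansion in the jump size. This covers smooth non-separable coefficients and every L\'evy measure with a second moment. It also covers \eqref{eq:separable}, with $g_4$ only square integrable. For additive observation noise, the rough path in question is the joint lift of the continuous and jump parts of $Y$.

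Our third result (Theorem~\ref{thm:iff}) says when these two parts can be merged. Suppose that the noise is additive and that the small jumps point in enough directions to span the space. Then the filter is a continuous function of $\bY$, for all initial laws, if and only if
\[
\partial_u f_2(x,y,0) = \sigma_1(x,y) \qquad \text{and} \qquad \partial_u \log \lambda(x,0) - h(x,y)^\top \ \text{ does not depend on } x,
\]
where $h$ is the drift of $Y$ removed by Girsanov's theorem. Thus the direct analogue of the theorem of \cite{CDFO} is false. It fails already when independent compound Poisson noise with Gaussian jumps is added to the classical scalar model (Corollary~\ref{cor:merton}).

We keep two restrictions from \cite{APT}: the coefficients are bounded, and the observation reveals the marks of $N_2$. The tail condition in Theorem~\ref{thm:general} is new, and Example~\ref{ex:tails} shows that it cannot be dropped for the topology used there. We also ask that the coefficients of the likelihood have regularity $\gamma > p$, where \cite{APT} asks for $C^2_b$. Example~\ref{ex:regularity} shows that the Lipschitz estimate fails for $\gamma < p$.

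The proofs rest on an estimate for SDEs perturbed by a piecewise constant nonlinear rough driver, which is uniform in the number of steps. Continuous drivers of this type were introduced by Bailleul and Riedel \cite{BR}; see also \cite{NX} and \cite{CN}, from which we take the passage from a function-valued rough path to a driver. Our estimate combines Davie's induction \cite{Davie} with L\^e's stochastic sewing \cite{Le20} and the mixed moments of \cite{FHL, AP}. As in \cite{FHL, Le22, APT}, exponential moments come from a John--Nirenberg inequality. Piecewise constant drivers are used for related purposes in \cite{APT} and \cite{DFP}, and the separation of a summable jump correction from a rough integral is familiar from \cite{Williams, FS}.

Section~\ref{sec:prelim} fixes notation and states two discrete lemmas. Section~\ref{sec:rsde} contains the estimates and constructs a robust measure-valued map, which Section~\ref{sec:consistency} identifies with a conditional expectation. The filtering theorems are stated and proved in Section~\ref{sec:filtering}. Three auxiliary proofs are deferred to the appendix.

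\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We fix $T > 0$, $m \in \N$ and $2 < p < \gamma \leq 3$. For a path $Z$ we write $Z_{s,t} = Z_t - Z_s$ and $\Delta Z_t = Z_t - Z_{t-}$. For a two-parameter function $\cA$ we write $\delta \cA_{s,u,t} = \cA_{s,t} - \cA_{s,u} - \cA_{u,t}$. The $q$-variation over $[s,t]$ is denoted by $\|\cdot\|_{q,[s,t]}$, and the interval is omitted when it is $[0,T]$. A \emph{control} is a non-negative superadditive function $w(s,t)$.

For $n \geq 0$ an integer and $\beta \in (0,1]$, the space $C^{n+\beta}_b$ consists of the functions with $n$ bounded derivatives which are themselves bounded and whose $n$-th derivative is $\beta$-H\"older. In particular, $C^1_b$ means bounded and Lipschitz. For a signed measure $\mu$ on $\R^m$ we let $\|\mu\|_{\mathrm{BL}} = \sup\{\mu(F) : \|F\|_{C^1_b} \leq 1\}$. The finite positive measures are complete for this norm \cite{Dudley}.

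Writing $\cT_v(x,y) = v(x+y) - v(x) - \D v(x) y$, we have, for $\beta \in (0,1]$,
\begin{align}
|\phi(x+y) - \phi(x) - \phi(\tilde x + \tilde y) + \phi(\tilde x)| &\leq C \|\phi\|_{C^{1+\beta}_b} \big( |y - \tilde y| + |x - \tilde x| (|y| + |\tilde y|)^\beta \big), \label{eq:taylor1}\\
|\cT_v(x,y) - \cT_v(\tilde x,\tilde y)| &\leq C \|v\|_{C^\gamma_b} \big( |x - \tilde x| |y|^{\gamma-1} + |y - \tilde y| (|y| + |\tilde y|) \big). \label{eq:taylor2}
\end{align}
For \eqref{eq:taylor1}, integrate $\D \phi$ along the segments from $\tilde x + \tilde y$ to $x + y$ and from $\tilde x$ to $x$. The norm of $\phi$ is thus only needed on the convex hull of these points. For \eqref{eq:taylor2}, vary $x$ and $y$ in turn.

\subsection{Rough paths, drivers and fields}

Let $E$ and $E'$ be Banach spaces with a bounded bilinear map $\diamond \colon E \times E \to E'$. We write $\sV^p(E)$ for the set of pairs $\bZ = (Z,\Z)$, with values in $E$ and $E'$, such that $Z_0 = 0$, the path $t \mapsto (Z_t,\Z_{0,t})$ is c\`adl\`ag,
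\[
\delta \Z_{s,u,t} = Z_{s,u} \diamond Z_{u,t}, \qquad \text{and} \qquad \|\bZ\|_p := \|Z\|_p + \|\Z\|_{p/2} < \infty.
\]
The distance $\|\bZ - \tbZ\|_p$ is defined level by level. The Skorokhod distance $\sigma_{p,[0,t]}(\bZ,\tbZ)$ is the infimum of $\sup_s |\vartheta(s) - s| \vee \|\bZ \circ \vartheta - \tbZ\|_{p,[0,t]}$ over increasing bijections $\vartheta$ of $[0,t]$. Uniform convergence and $J_1$ convergence refer to the path $t \mapsto (Z_t,\Z_{0,t})$.

We need three cases. Throughout, a function $\R^m \to \R^{m+1}$ is also viewed as a vector field on $\R^{m+1}$ which does not depend on the last coordinate.
\begin{itemize}
\item \emph{Rough paths} $\Eta = (\eta,\eta^{(2)})$. Here $E = \R^d$ and $\diamond = \otimes$, as in \cite{FZ}.
\item \emph{Drivers} $\bV = (V,\V)$. Here $E = C^\gamma_b(\R^m;\R^{m+1})$, $E' = C^{\gamma-1}_b(\R^m;\R^{m+1})$ and $v \diamond v' = (\D v') v$.
\item \emph{Fields} $\bZ = (Z,\Z)$. Let $r \in [2,\infty)$ and $\mu(\d x) = (1 + |x|)^{-m-1} \dd x$. Here $E = \cW_r$ is the Sobolev space of $v \colon \R^m \to \R^{m+1}$ with $\partial^\alpha v \in L^r(\mu)$ for $|\alpha| \leq 3$. The space $E'$ consists of the matrix-valued $v(x,x')$ with $\partial_x^\alpha \partial_{x'}^{\alpha'} v \in L^r(\mu \otimes \mu)$ for $|\alpha|, |\alpha'| \leq 3$, and $(v \diamond v')(x,x') = v(x) \otimes v'(x')$.
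\end{itemize}

We call $\bZ$ a \emph{step} path if $t \mapsto (Z_t,\Z_{0,t})$ is piecewise constant with finitely many jumps. For a partition $\cP$, let $\lfloor t \rfloor$ be the last point of $\cP$ in $[0,t]$, and define the step path $\bZ^\cP_{s,t} = \bZ_{\lfloor s \rfloor, \lfloor t \rfloor}$. The map $\bZ \mapsto \bZ^\cP$ increases neither norms nor distances. We will use the following standard facts.
\begin{itemize}
\item[(D1)] For $\epsilon > 0$ there is a partition $\{s_i\}$ such that $\bZ$ oscillates by at most $\epsilon$ on each $[s_i,s_{i+1})$. Then $\bZ^\cP$ is uniformly $\epsilon$-close to $\bZ$ for every refinement $\cP$.
\item[(D2)] On bounded subsets of $\sV^p(E)$, uniform closeness implies closeness in $\|\cdot\|_{p'}$ for each $p' > p$, by interpolation.
\item[(D3)] If the mesh of $\cP_n$ tends to zero, then $\bZ^{\cP_n} \to \bZ$ in $J_1$. (Use the piecewise linear time change which sends each $s_i$ of (D1) to the first point of $\cP_n$ in $[s_i,T]$.)
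\end{itemize}

The next definition collects the three properties established in the robustness theorem of \cite{APT}.

\begin{definition}\label{def:robust}
Let $\rho$ assign to each $\bZ \in \sV^p(E)$ a c\`adl\`ag path $t \mapsto \rho_t(\bZ)$ of finite measures on $\R^m$, where $\rho_t(\bZ)$ depends only on the restriction of $\bZ$ to $[0,t]$. We call $\rho$ \emph{robust} if for each $L$ there is a constant $C_L$ such that the following hold whenever $\|\bZ\|_p, \|\tbZ\|_p \leq L$.
\begin{itemize}
\item[(R1)] $\sup_t \|\rho_t(\bZ) - \rho_t(\tbZ)\|_{\mathrm{BL}} \leq C_L \|\bZ - \tbZ\|_p$.
\item[(R2)] If $\|F\|_{C^2_b} \leq 1$, then $\|\rho_\cdot(\bZ)(F)\|_p \leq C_L$ and $\|\rho_\cdot(\bZ)(F) - \rho_\cdot(\tbZ)(F)\|_p \leq C_L \|\bZ - \tbZ\|_p$.
\item[(R3)] For each $t$, the map $\rho_t$ is continuous with respect to $\sigma_{p,[0,t]}$.
\end{itemize}
\end{definition}

\subsection{Two discrete lemmas}

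Given a filtration $(\cF_s)$, we write $\E_s$ for conditional expectation and $\|\zeta\|_{2,n,s} = \|\E_s[|\zeta|^2]^{1/2}\|_{L^n}$ for $n \in \{2,\infty\}$. This norm is non-decreasing in $s$, and $\|\zeta\|_{2,2,s} = \|\zeta\|_{L^2}$. The following are finite versions of the stochastic sewing lemma and of the John--Nirenberg inequality. Time runs over $\{0,\ldots,N\}$, and the proofs are in Appendix~\ref{app:discrete}.

\begin{lemma}\label{lem:sewing}
Let $n \in \{2,\infty\}$, $\frac12 < \theta_1 \leq 1 < \theta_2$, and let $w \leq 1$ be a control. Let $\cA_{i,j} \in L^2$ be $\cF_j$-measurable with $\cA_{i,i} = 0$, and suppose that, for all $i < l < j$,
\[
\|\delta \cA_{i,l,j}\|_{2,n,i} \leq K w(i,j)^{\theta_1}, \qquad \|\E_i \delta \cA_{i,l,j}\|_{L^n} \leq K w(i,j)^{\theta_2}.
\]
Then $\cR_{i,j} = \sum_{i \leq l < j} \cA_{l,l+1} - \cA_{i,j}$ satisfies
\[
\|\cR_{i,j}\|_{2,n,i} \leq C K w(i,j)^{\theta_1}, \qquad \|\E_i \cR_{i,j}\|_{L^n} \leq C K w(i,j)^{\theta_2},
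\]
where $C$ depends only on $\theta_1$ and $\theta_2$.
\end{lemma}

\begin{lemma}\label{lem:JN}
Let $U$ be adapted, with $\E_i |U_N - U_i| \leq c$ and $|U_{i+1} - U_i| \leq c$ for all $i$. Then
\[ \E_0 \exp \Big( \frac{1}{10c} \max_i |U_i - U_0| \Big) \leq 10. \]
\end{lemma}

\section{Rough SDEs with nonlinear drivers}\label{sec:rsde}

Let $(\bar\Omega,\bar\cF,(\bar\cF_t),\bar\P)$ carry a Brownian motion $B$, a Poisson random measure $N_1$ with intensity $\nu_1(\d u) \dd t$, and an $\R^m$-valued $\bar\cF_0$-measurable random variable $S_0$. We consider processes $\xi = (S,I)$ in $\R^m \times \R$ with $\xi_0 = (S_0,0)$. Later, $S$ will be the pair $(X,Y)$ and $I$ the log-likelihood. No coefficient depends on $I$.

\begin{assumption}\label{ass:hidden}
The coefficients $b, \sigma, f_1$ are measurable, and the last components of $\sigma$ and $f_1$ vanish. There is a function $k \in L^1([0,T])$ such that
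\[
\|b(t,\cdot)\|_{C^1_b} + \|\sigma(t,\cdot)\|^2_{C^1_b} + \|f_1(t,\cdot,\cdot)\|^2_{C^1_b(\R^m;L^2(\nu_1))} \leq k(t).
\]
\end{assumption}

We let $a(s,t) = \int_s^t k(u) \dd u$, and we enlarge $k$ without comment when convenient. Constants $C$ in this section depend only on $p, \gamma, m$ and $a(0,T)$, unless stated otherwise. We write
\[
H_t = \int_0^t b(s,\xi_s) \dd s + \int_0^t \sigma(s,\xi_s) \dd B_s + \int_0^t \int_{\U_1} f_1(s,\xi_{s-},u) \, \tN_1(\d s,\d u).
\]
For a driver $\bV$, let $\Xi = V + \V$. If $\bV$ is a step driver, then the equation
\begin{equation}\label{eq:step}
\xi_t = \xi_0 + H_t + U_t, \qquad U_t = \sum_{0 < \tau \leq t} \Xi_{\tau-,\tau}(\xi_{\tau-}),
\end{equation}
is an It\^o SDE interrupted at finitely many deterministic times, and so has a unique solution.

\subsection{Estimates for step drivers}

\begin{proposition}\label{prop:key}
Let $\xi, \txi$ solve \eqref{eq:step} for step drivers with $\|\bV\|_p, \|\tbV\|_p \leq L$. Let $\epsilon = \|\bV - \tbV\|_p$ and $K = \exp(C(1+L)^6)$. If $C$ is large enough, there is a control $w$ with $w(0,T) \leq K$ such that
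\[
\|\xi_{s,t}\|_{2,\infty,s} + \|\txi_{s,t}\|_{2,\infty,s} \leq K w(s,t)^{1/p}, \qquad \|\xi_{s,t} - \txi_{s,t}\|_{L^2} \leq K \epsilon w(s,t)^{1/p}
\]
for all $s \leq t$. Moreover, $\bE \exp(4 \sup_t |U_t|) \leq K$.
\end{proposition}

\begin{proof}
Taking all variations over $[s,t]$, and omitting the last two terms if $\epsilon = 0$, we set
\[
w(s,t) = a(s,t) + \|V\|_p^p + \|\widetilde V\|_p^p + \|\V\|_{p/2}^{p/2} + \|\widetilde\V\|_{p/2}^{p/2} + \epsilon^{-p} \|V - \widetilde V\|_p^p + \epsilon^{-p/2} \|\V - \widetilde\V\|_{p/2}^{p/2}.
\]
Then $\Lambda := 1 + w(0,T) \leq C(1+L)^3$. Immediately before each time $\tau > 0$ we insert an extra time $\tau-$, at which all paths and $w$ take their left limits. As conditioning $\sigma$-algebra at $\tau-$ we use $\bar\cF_\tau$. Note that $H$ is almost surely continuous at each fixed time.

Let $J$ be an interval of the extended time line with $w(J) \leq \alpha$. The number $\alpha \in (0,1]$ will be decreased finitely many times, independently of the drivers. Take a finite grid in $J$ which contains all the points $\tau-$ and $\tau$ of $J$ for which $\tau$ is a jump time of either driver. With $\cA_{s,t} = \Xi_{s,t}(\xi_s)$, the increments of $U$ are the sums of $\cA$ over consecutive grid points. In the notation of Lemma~\ref{lem:sewing}, we therefore have
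\begin{equation}\label{eq:expansion}
\xi_{s,t} = H_{s,t} + \cA_{s,t} + \cR_{s,t}, \qquad \zeta_{s,t} := \xi_{s,t} - V_{s,t}(\xi_s) = H_{s,t} + \V_{s,t}(\xi_s) + \cR_{s,t}.
\end{equation}
For $s < u < t$, put $x = \xi_s$, $y = \xi_{s,u}$, $v = V_{u,t}$ and $\mathsf v = \V_{u,t}$. Chen's relation gives
\begin{align}
-\delta \cA_{s,u,t} &= [v(x+y) - v(x)] - \D v(x) V_{s,u}(x) + [\mathsf v(x+y) - \mathsf v(x)] \label{eq:dA1}\\
&= \cT_v(x,y) + \D v(x) \zeta_{s,u} + [\mathsf v(x+y) - \mathsf v(x)]. \label{eq:dA2}
\end{align}
Below, $w$ stands for $w(s,t)$. The grid may contain any two prescribed points, so bounds which do not depend on the grid hold on all of $J$.

\emph{Step 1: a priori bounds.}
We claim that, for a suitable constant $C_1$,
\begin{equation}\label{eq:apriori}
\|\xi_{s,t}\|_{2,\infty,s} \leq C_1 w^{1/p}, \qquad \|\bE_s \zeta_{s,t}\|_{L^\infty} \leq C_1 w^{2/p}.
\end{equation}
We use induction on the number of grid steps between $s$ and $t$. For any triple in $[s,t]$, the expressions \eqref{eq:dA1} and \eqref{eq:dA2} only involve increments of $\xi$ over fewer steps. By \eqref{eq:dA1} and \eqref{eq:dA2} respectively, the induction hypothesis gives
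\[
\|\delta \cA_{s,u,t}\|_{2,\infty,s} \leq C (1 + C_1) w^{2/p}, \qquad \|\bE_s \delta \cA_{s,u,t}\|_{L^\infty} \leq C (1 + C_1)^2 w^{3/p},
\]
and likewise for the other triples. Lemma~\ref{lem:sewing} transfers these bounds to $\cR$. Since $\|H_{s,t}\|_{2,\infty,s} \leq C w^{1/2}$ and $|\bE_s H_{s,t}| \leq w$, we see from \eqref{eq:expansion} that \eqref{eq:apriori} holds with $C_1$ replaced by $C_0 + C(1+C_1)^2 \alpha^{1/p}$, where $C_0$ does not depend on $C_1$. Taking $C_1 = C_0 + 1$ and $\alpha$ small closes the induction. The same bounds hold for $\txi$.

\emph{Step 2: local stability.}
Let $D = \epsilon + \sup_{t \in J} \|\xi_t - \txi_t\|_{L^2}$, which is finite. We claim that
\begin{equation}\label{eq:localstab}
\|\xi_{s,t} - \txi_{s,t}\|_{L^2} \leq C_2 D w^{1/p}, \qquad \|\bE_s [\zeta_{s,t} - \tilde\zeta_{s,t}]\|_{L^2} \leq C_2 D w^{2/p},
\end{equation}
and argue by the same induction. By \eqref{eq:apriori}, replacing $\tilde v$, $\tilde{\mathsf v}$ and $\widetilde V_{s,u}$ by $v$, $\mathsf v$ and $V_{s,u}$ in the expression \eqref{eq:dA1} for $\delta \tilde\cA$ costs $C \epsilon w^{2/p}$ in $L^2$. Replacing $\tilde v$ and $\tilde{\mathsf v}$ in \eqref{eq:dA2} costs $C \epsilon w^{3/p}$ after taking $\bE_s$.

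Conditioning on $\bar\cF_s$ shows that $\| |x - \tilde x| (|y| + |\tilde y|)^\beta \|_{L^2} \leq C D w^{\beta/p}$ for $\beta \in (0,1]$. We apply \eqref{eq:taylor1} to $v$ with $\beta = 1$ and to $\mathsf v$ with $\beta = \gamma - 2$. In $L^2$, the differences of the three terms in \eqref{eq:dA1} are then at most
\[
C(1 + C_2) D w^{2/p}, \qquad C D w^{2/p}, \qquad C(1 + C_2) D w^{\gamma/p}.
\]
For the first two terms in \eqref{eq:dA2}, we use \eqref{eq:taylor2}, the conditional Cauchy--Schwarz inequality and \eqref{eq:apriori} to get
\begin{align*}
\big\| \bE_s [\cT_v(x,y) - \cT_v(\tilde x,\tilde y)] \big\|_{L^2} &\leq C w^{1/p} \big( D w^{(\gamma-1)/p} + C_2 D w^{2/p} \big),\\
\big\| \D v(x) \bE_s \zeta_{s,u} - \D v(\tilde x) \bE_s \tilde\zeta_{s,u} \big\|_{L^2} &\leq C w^{1/p} \big( C_2 D w^{2/p} + D w^{2/p} \big).
\end{align*}
Thus Lemma~\ref{lem:sewing} applies to $\cA - \tilde\cA$, with $n = 2$, $\theta_1 = 2/p$, $\theta_2 = \gamma/p$ and constant $C(1 + C_2) D$. The other terms in \eqref{eq:expansion} satisfy
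\begin{align*}
\|H_{s,t} - \widetilde H_{s,t}\|_{L^2} + \|\cA_{s,t} - \tilde\cA_{s,t}\|_{L^2} &\leq C D w^{1/p},\\
\|\bE_s [H_{s,t} - \widetilde H_{s,t}]\|_{L^2} + \|\V_{s,t}(\xi_s) - \widetilde\V_{s,t}(\txi_s)\|_{L^2} &\leq C D w^{2/p}.
\end{align*}
Hence \eqref{eq:localstab} holds with $C_2$ replaced by $C_0' + C(1 + C_2) \alpha^{(\gamma-2)/p}$, and the induction closes as before. If also $C_2 \alpha^{1/p} \leq \frac12$, and $s$ is the left endpoint of $J$, it follows that
\begin{equation}\label{eq:absorb}
D \leq 2 \big( \epsilon + \|\xi_s - \txi_s\|_{L^2} \big).
\end{equation}

\emph{Step 3: global bounds.}
Let $s_0 = 0$ and $s_{i+1} = T \wedge \inf\{t > s_i : w(s_i,t) > \alpha\}$. Since $w(s,\cdot)$ is right-continuous, we have $w(s_i,s_{i+1}) \geq \alpha$ unless $s_{i+1} = T$. So $T$ is reached after $N \leq C \Lambda$ steps. Steps 1 and 2 apply on each $J_i = [s_i,s_{i+1}-]$. At $\tau = s_{i+1}$ we have $|\xi_{\tau-,\tau}| \leq 2\Lambda$, and also
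\[
|\xi_{\tau-,\tau}| \leq 2 \Lambda w(\tau-,\tau)^{1/p}, \qquad |\xi_{\tau-,\tau} - \txi_{\tau-,\tau}| \leq C \Lambda w(\tau-,\tau)^{1/p} \big( \epsilon + |\xi_{\tau-} - \txi_{\tau-}| \big).
\]
Iterating this together with \eqref{eq:absorb} gives $\sup_t \|\xi_t - \txi_t\|_{L^2} \leq (C \Lambda^2)^N \epsilon \leq \exp(C \Lambda^2) \epsilon$. Splitting an arbitrary interval at the points $s_i-$ and $s_i$ now yields the first two estimates.

\emph{Step 4: exponential moments.}
On $J_i$, the process $U$ moves only at finitely many deterministic times, by at most $2\alpha^{1/p}$ each time. By Step 1 we also have $\|U_{s,t}\|_{2,\infty,s} \leq C \alpha^{1/p}$ there. For small $\alpha$, Lemma~\ref{lem:JN} applies with $c = 1/40$. Conditioning successively, we obtain $\bE \exp(4 \sup_t |U_t|) \leq 10^N e^{8 \Lambda N} \leq \exp(C \Lambda^2)$.
\end{proof}

\subsection{Drivers of polynomial growth}

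The drivers produced by non-separable coefficients need not be bounded in space, and this is why we consider fields. With a field $\bZ$ we associate
\begin{equation}\label{eq:fielddriver}
V = Z, \qquad \V_{s,t}(x) = \sum_{i=1}^m \partial_{x'_i} \Z^{i,\cdot}_{s,t}(x,x') \Big|_{x' = x}, \qquad \Xi = V + \V.
\end{equation}
This pair satisfies Chen's relation for drivers. Whenever we work with fields, we impose the following.

\begin{assumption}\label{ass:tails}
For some $\kappa \in (0,1]$ we have $\bE \exp(\kappa |S_0|^\kappa) < \infty$, and
\[ \int_{\U_1} |f_1(t,x,u)|^2 e^{\kappa |f_1(t,x,u)|} \, \nu_1(\d u) \leq k(t) \quad \text{for all } t, x. \]
The exponent $r$ satisfies $r > \max\{2m/(3-p), \, 12(m+1)/\kappa\}$, and we take $\gamma = 3 - 2m/r$.
\end{assumption}

By an \emph{input} we mean a driver or a field. For a step input $\bZ$, equation \eqref{eq:step} makes sense, and we define the measure
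\[ \rho_t(\bZ)(F) = \bE \big[ F(S_t) e^{I_t} \big]. \]

\begin{proposition}\label{prop:measure}
For step inputs of either kind with norm at most $L$, the estimates (R1) and (R2) hold, and $\bE \exp(2 \sup_t |I_t|) \leq C_L$. The constant does not depend on the number of steps.
\end{proposition}

\begin{proof}
Consider first two drivers, and let $\Phi(S,I) = F(S) e^I$ and $I^* = \sup_t (|I_t| \vee |\tilde I_t|)$. Since $|I_t| \leq a(0,T) + |U_t|$, Proposition~\ref{prop:key} bounds $\|e^{I^*}\|_{L^4}$. On the convex set $\{|I| \leq I^*\}$, the $C^j_b$ norm of $\Phi$ is at most $C e^{I^*} \|F\|_{C^j_b}$ for $j = 1,2$. We use H\"older's inequality with $\frac14 + \frac12 = \frac34$, and \eqref{eq:taylor1} with $\beta = 1$ for the last bound. After enlarging the constant in $K$, we obtain
\begin{equation}\label{eq:four}
\begin{gathered}
\|e^{2 I^*}\|_{L^{4/3}} \leq K, \qquad \|\Phi(\xi_t) - \Phi(\txi_t)\|_{L^{4/3}} \leq K \epsilon \|F\|_{C^1_b},\\
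\|\Phi(\xi)_{s,t}\|_{L^{4/3}} \leq K w(s,t)^{1/p} \|F\|_{C^1_b}, \qquad \|\Phi(\xi)_{s,t} - \Phi(\txi)_{s,t}\|_{L^{4/3}} \leq K \epsilon w(s,t)^{1/p} \|F\|_{C^2_b}.
\end{gathered}
\end{equation}
This proves the claim for drivers.

Now let $\bZ, \tbZ$ be fields, and allow constants to depend on the data in Assumption~\ref{ass:tails}. Put $\theta = 2(m+1)/r$, so that $6\theta < \kappa$. For $R \in \N$, let $\chi_R$ be a smooth function which equals $1$ for $|x| \leq R+1$ and vanishes for $|x| \geq R+2$, with derivatives bounded uniformly in $R$. Let $\bV^R$ be obtained by \eqref{eq:fielddriver} from the field $(\chi_R(x) Z(x), \chi_R(x) \chi_R(x') \Z(x,x'))$. The density of $\mu$ is at least $c R^{-m-1}$ near the support of $\chi_R$. Morrey's inequality on unit balls of $\R^m$ and $\R^{2m}$ therefore gives
\[
\|V^R_{s,t}\|_{C^\gamma_b} \leq C R^\theta \|Z_{s,t}\|, \qquad \|\V^R_{s,t}\|_{C^{\gamma-1}_b} \leq C R^\theta \|\Z_{s,t}\|,
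\]
and, by linearity, the same for differences. Thus $\bV^R$ and $\tbV^R$ are drivers. Their solutions $\xi^R, \txi^R$ satisfy \eqref{eq:four} with $\epsilon = \|\bZ - \tbZ\|_p$, with $K_R = \exp(C_L R^{6\theta})$ in place of $K$, and with a control $w_R$ such that $w_R(0,T) \leq K_R$.

The processes $\xi$ and $\xi^R$ agree up to and including the first time that $|S|$ exceeds $R$. By Assumption~\ref{ass:tails} and $e^z - 1 - z \leq z^2 e^{|z|}$, the process $\exp(\pm \kappa H^{R,i}_t - C a(0,t))$ is a supermartingale for each coordinate $i$. Treating the three terms in \eqref{eq:step} separately, we find that
\[
\bar\P \Big( \sup_t |S_t| > R \Big) = \bar\P \Big( \sup_t |S^R_t| > R \Big) \leq C e^{-c R^\kappa} + C e^{-cR} + K_R e^{-R} \leq C_L e^{-c' R^\kappa}.
\]
Let $\Omega_R$ be the event that $R$ is the least positive integer with $\sup_t (|S_t| \vee |\tilde S_t|) \leq R$. On $\Omega_R$ we have $(\xi,\txi) = (\xi^R,\txi^R)$. If $\Psi(\xi,\txi)$ is any of the four random variables in \eqref{eq:four}, then
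\[
\bE |\Psi(\xi,\txi)| \leq \sum_{R \geq 1} \bar\P(\Omega_R)^{1/4} \|\Psi(\xi^R,\txi^R)\|_{L^{4/3}}.
\]
As $6\theta < \kappa$, the series $\sum_R \bar\P(\Omega_R)^{1/4} K_R^2$ is bounded by a constant $C_L$. The claims follow, using Minkowski's inequality for the $p$-variation norms.
\end{proof}

\subsection{General inputs}

\begin{theorem}\label{thm:extension}
Under Assumption~\ref{ass:hidden}, the map $\rho$ extends from step drivers to a robust map on $\sV^p(C^\gamma_b)$. If Assumption~\ref{ass:tails} also holds, it extends from step fields to a robust map on $\sV^p(\cW_r)$. In both cases, $\Theta_t := \rho_t/\rho_t(1)$ is also robust. Moreover, $\rho_t(\bZ^n) \to \rho_t(\bZ)$ whenever $(\bZ^n)$ is bounded in $p$-variation and $\bZ^n \to \bZ$ in $J_1$ on $[0,t]$.
\end{theorem}

\begin{proof}
Fix $p' \in (p,\gamma)$, and note that Proposition~\ref{prop:measure} also holds for $p'$. By (D1), there are step inputs $\bZ^n$, bounded in $p$-variation, which converge uniformly to a given $\bZ$. By (D2), the sequence $\rho_t(\bZ^n)$ is Cauchy, uniformly in $t$, and its limit $\rho_t(\bZ)$ does not depend on the approximation. The limit is c\`adl\`ag in $t$ and depends only on the past of $\bZ$.

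Discretising $\bZ$ and $\tbZ$ along the same partitions, we obtain (R1) and (R2) in the limit, as well as (R1) for $p'$. We also obtain $C_L^{-1} \leq \rho_t(1) \leq C_L$, since $\bE e^{I_t} \geq (\bE e^{-I_t})^{-1}$. Paths of finite $p$-variation form a Banach algebra, in which inversion is Lipschitz on bounded sets of paths that are bounded below by a fixed positive constant. Hence $\Theta$ inherits (R1) and (R2).

It remains to prove the last assertion, which implies (R3). We may take $t = T$. There are time changes $\vartheta_n \to \mathrm{id}$ such that the uniform distance between $\bZ^n$ and $\bZ \circ \vartheta_n$ tends to zero. By (D2) and (R1) for $p'$, it suffices to show that $\rho_T(\bZ \circ \vartheta_n) \to \rho_T(\bZ)$. For the same reason we may replace $\bZ$ by a discretisation $\bZ^\cP$, the error being uniform in $n$.

The solutions for $\bZ^\cP \circ \vartheta_n$ and $\bZ^\cP$ apply the same finitely many continuous maps, at times which converge. In between they follow the same It\^o equation. Since $a$ is continuous, the solution of that equation is continuous in probability in its initial time, final time and initial value. So the values at time $T$ converge in probability. The exponential moment in Proposition~\ref{prop:measure} then gives convergence in $\|\cdot\|_{\mathrm{BL}}$.
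\end{proof}

\section{Consistency with stochastic differential equations}\label{sec:consistency}

Let $(\Omega,\cF,(\cF_t),\tP)$ carry a Brownian motion $\tW$ and a Poisson random measure $N_2$ with intensity $\nu_2(\d u) \dd t$, and write $\tN = N_2 - \nu_2(\d u) \dd t$. Let $\Sigma$ and $f$ be measurable, with
\begin{equation}\label{eq:obscoeff}
\|\Sigma(t,\cdot)\|^2_{C^1_b} + \int_{\U_2} \|f(t,\cdot,u)\|^2_{C^1_b} \, \nu_2(\d u) \leq k(t).
\end{equation}
On the product $\Omega \times \bar\Omega$, with measure $\hat\P = \tP \otimes \bar\P$, let $\xi = (S,I)$ solve the It\^o equation
\begin{equation}\label{eq:full}
\xi_t = \xi_0 + H_t + \int_0^t \Sigma(s,\xi_s) \dd \tW_s + \int_0^t \int_{\U_2} f(s,\xi_{s-},u) \, \tN(\d s,\d u).
\end{equation}
As before, $\bE$ integrates over $\bar\Omega$ only. For a fixed point $x$, we set
\[
M_t(x) = \int_0^t \Sigma(s,x) \dd \tW_s + \int_0^t \int_{\U_2} f(s,x,u) \, \tN(\d s,\d u).
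\]

\begin{proposition}\label{prop:consistency}
Let $\bZ$ be a random input on $\Omega$, such that $\Xi_{s,t}(x)$ is a measurable function of $x$ and of the increments of $(\tW,N_2)$ over $(s,t]$. Suppose that $\cE_{s,t}(x) := \Xi_{s,t}(x) - M_{s,t}(x)$ is centred, with $\|\cE_{s,t}(x)\|_{L^2} \leq C a(s,t)$ for all $x$. Then, for each $t$, almost surely,
\[ \rho_t(\bZ)(F) = \bE \big[ F(S_t) e^{I_t} \big] \quad \text{for all bounded measurable } F. \]
\end{proposition}

\begin{proof}
Let $\cP_n = \{t_i\}$ be deterministic partitions of $[0,t]$ with vanishing mesh, and let $a_i = a(t_i,t_{i+1})$. On the product space, let $\xi^n$ solve \eqref{eq:step} with input $\bZ^{\cP_n}$. By independence, $\rho_t(\bZ^{\cP_n})(F) = \bE[F(S^n_t) e^{I^n_t}]$ almost surely.

The pair $(\xi^n_{t_i},\xi^n_{t_{i+1}-})$ is measurable with respect to $\cF_{t_i} \otimes \bar\cF$, which is independent of the increments of $(\tW,N_2)$ over $(t_i,t_{i+1}]$. Therefore
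\[ e_i := \Xi_{t_i,t_{i+1}}(\xi^n_{t_{i+1}-}) - M_{t_i,t_{i+1}}(\xi^n_{t_i}) \]
is a martingale difference sequence, and
\[ \hat\E |e_i|^2 \leq C a_i \hat\E |\xi^n_{t_{i+1}-} - \xi^n_{t_i}|^2 + C a_i^2 \leq C a_i^2. \]
At the points of $\cP_n$, the process $\xi^n$ satisfies \eqref{eq:full} with $\Sigma$ and $f$ evaluated at $\xi^n_{\lfloor s \rfloor}$, and with the additional term $\sum_i e_i$. On $[t_i,t_{i+1})$, the increments of $\xi$ and $\xi^n$ have second moment at most $C a_i$. Thus $u_j = \hat\E |\xi^n_{t_j} - \xi_{t_j}|^2$ satisfies
\[ u_j \leq C \sum_{i < j} a_i (u_i + a_i), \]
and Gr\"onwall's lemma gives $\max_j u_j \leq C \max_i a_i \to 0$.

Along a subsequence, for almost every $\omega$, we then have $\xi^n_t(\omega,\cdot) \to \xi_t(\omega,\cdot)$ $\bar\P$-almost surely. The variables $e^{I^n_t(\omega,\cdot)}$ are bounded in $L^2(\bar\P)$ by Proposition~\ref{prop:measure}. So $\rho_t(\bZ^{\cP_n})$ converges weakly to the measure $F \mapsto \bE[F(S_t) e^{I_t}]$. By (D3) and Theorem~\ref{thm:extension}, it also converges to $\rho_t(\bZ)$.
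\end{proof}

We also need to know that the noise can be lifted. The following lemma is well known in finite dimensions, and is proved in Appendix~\ref{app:lift}.

\begin{lemma}\label{lem:lift}
Let $E$ be $\R^d$ or $\cW_r$. Let $\phi$ and $\psi$ be deterministic measurable integrands with values in $E$ (columnwise in the case of $\phi$), such that $\|\phi_t\|^2 + \int \|\psi_t(u)\|^2 \, \nu_2(\d u) \leq k(t)$. Then
\[
Z_t = \int_0^t \phi_s \dd \tW_s + \int_0^t \int_{\U_2} \psi_s(u) \, \tN(\d s,\d u), \qquad \Z_{s,t} = \int_s^t Z_{s,\tau-} \diamond \d Z_\tau
\]
define a random element $\bZ$ which belongs almost surely to $\sV^p(E)$ for every $p > 2$. We call it the It\^o lift of $Z$.
\end{lemma}

\section{Robust filtering with jumps}\label{sec:filtering}

\subsection{The reference measure}

We return to \eqref{eq:model}, with $X$ in $\R^{d_X}$, $Y$ in $\R^{d_Y}$, $m = d_X + d_Y$ and $S = (X,Y)$. The initial value $X_0$ has an arbitrary law, and $Y_0 = y_0$ is deterministic. We assume that $\sigma_2$ is invertible, and define
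\begin{gather*}
h = \sigma_2^{-1} \Big( b_2 + \int_{\U_2} f_3 (1 - \lambda) \dd \nu_2 \Big), \qquad \tilde b_1 = b_1 - \sigma_1 h + \int_{\U_2} f_2 (1 - \lambda) \dd \nu_2,\\
b_I = -\frac12 |h|^2 + \int_{\U_2} (1 - \lambda + \log \lambda) \dd \nu_2.
\end{gather*}
The coefficients of the equation for $\xi = (X,Y,I)$ are
\[
b = \begin{pmatrix} \tilde b_1\\ 0\\ b_I \end{pmatrix}, \qquad \sigma = \begin{pmatrix} \sigma_0\\ 0\\ 0 \end{pmatrix}, \qquad \Sigma = \begin{pmatrix} \sigma_1\\ \sigma_2\\ h^\top \end{pmatrix}, \qquad f = \begin{pmatrix} f_2\\ f_3\\ \log \lambda \end{pmatrix},
\]
together with $f_1$ extended by zeros. The following is in force from now on.

\begin{assumption}\label{ass:standing}
The functions $\tilde b_1, \sigma_0, f_1$ satisfy the bound in Assumption~\ref{ass:hidden}, the functions $\Sigma, f$ satisfy \eqref{eq:obscoeff}, and $\log \lambda$ is bounded. The completed filtration $(\cF^Y_t)$ of $Y$ coincides with that of $(\tW,N_2)$.
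\end{assumption}

The last condition is the filtration hypothesis of \cite{APT}. The bound for $b_I$ in Assumption~\ref{ass:hidden} is automatic, since $|1 - e^z + z| \leq C z^2$ and $|1 - e^z| \leq C|z|$ for bounded $z$.

We construct the model by the usual change of measure; see \cite[Section~5.1]{APT}. Let $\xi$ solve \eqref{eq:full}. Then $e^I$ is the stochastic exponential of a martingale with bounded predictable quadratic variation, and is therefore a martingale. By Girsanov's theorem, under $\P = e^{I_T} \hat\P$ the pair $(X,Y)$ solves \eqref{eq:model}, with $W = \tW - \int_0^\cdot h \dd t$. By the Kallianpur--Striebel formula, the conditional law of $(X_t,Y_t)$ given $\cF^Y_t$ is
\begin{equation}\label{eq:KS}
\pi_t(F) = \frac{\bE[F(S_t) e^{I_t}]}{\bE[e^{I_t}]}.
\end{equation}

\subsection{Robustness for general coefficients}

\begin{theorem}\label{thm:general}
Let $p \in (2,3)$. Suppose that Assumption~\ref{ass:tails} holds, and that
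\[
\int_0^T \bigg( \|\Sigma(t,\cdot)\|^2_{C^3_b} + \int_{\U_2} \|f(t,\cdot,u)\|^2_{C^3_b} \, \nu_2(\d u) \bigg) \dd t < \infty.
\]
Then the $\cF^Y_t$-adapted process
\[ Z_t = \int_0^t \Sigma(s,\cdot) \dd \tW_s + \int_0^t \int_{\U_2} f(s,\cdot,u) \, \tN(\d s,\d u) \]
has an It\^o lift $\bZ \in \sV^p(\cW_r)$. There is a map $\Theta$ on $\sV^p(\cW_r)$, robust in the sense of Definition~\ref{def:robust}, such that $\pi_t = \Theta_t(\bZ)$ almost surely for each $t \in [0,T]$.
\end{theorem}

\begin{proof}
Since $\mu$ is finite, $C^3_b$ embeds continuously into $\cW_r$. The integrands are weakly measurable, and hence measurable as $\cW_r$ is separable. Lemma~\ref{lem:lift} provides $\bZ$, and Theorem~\ref{thm:extension} provides $\Theta$. The point evaluations in \eqref{eq:fielddriver} are bounded linear maps, so they commute with stochastic integration. Thus $Z_{s,t}(x) = M_{s,t}(x)$ and
\[ \cE_{s,t}(x) = \sum_{i=1}^m \int_s^t M^i_{s,\tau-}(x) \dd (\partial_i Z)_\tau(x). \]
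This is centred, and It\^o's isometry gives $\|\cE_{s,t}(x)\|_{L^2} \leq C a(s,t)$, uniformly in $x$. We conclude by Proposition~\ref{prop:consistency} and \eqref{eq:KS}.
\end{proof}

For instance, one may take $f_2(x,u) = g(u) \phi(x - c(u))$ with $\phi \in C^3_b$, any $g \in L^2(\nu_2)$ and any measurable $c$. Assumption~\ref{ass:tails} holds, for large $r$, if $f_1$ is bounded and $X_0$ is Gaussian.

\subsection{Robustness in finite dimensions}

The rough path in Theorem~\ref{thm:general} records the effect of the observed noise at every point of the state space. When the coefficients are regular in the mark, much less information is needed.

\begin{assumption}\label{ass:expansion}
The function $\Sigma$ does not depend on $t$ and lies in $C^\gamma_b$. There is a measurable $g \colon [0,T] \times \U_2 \to \R^{d_g}$ with $\int_0^T \int |g|^2 \dd \nu_2 \dd t < \infty$ such that
\[
f(t,\cdot,u) = A z + Q (z \otimes z) + \Gamma(\cdot,z), \qquad z = g(t,u).
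\]
Here $A \in C^\gamma_b$, $Q \in C^{\gamma-1}_b$, $\Gamma(\cdot,0) = 0$, and for all $z, z' \in \R^{d_g}$,
\begin{equation}\label{eq:Gamma}
\|\Gamma(\cdot,z) - \Gamma(\cdot,z')\|_{C^{\gamma-1}_b} \leq C |z - z'| \min \big\{ (|z| + |z'|)^{p-1}, \, |z| + |z'| \big\}.
\end{equation}
\end{assumption}

\begin{remark}
Time may be adjoined to $S$ as an extra coordinate, so regular time dependence of $\Sigma, A, Q$ and $\Gamma$ is included. The separable case \eqref{eq:separable} corresponds to $g = (g_2,g_3,g_4)$ and $Q = \Gamma = 0$. By Taylor's theorem, the condition on $f$ also holds for every function of the form $f = \mathsf f(\cdot,g(t,u))$ with $\mathsf f(\cdot,0) = 0$ and $\partial_z \mathsf f \in C^4_b$. In particular, one may take $\U_2 = \R^{d_g} \setminus \{0\}$ and $g(t,u) = u$, with any L\'evy measure having a second moment.
\end{remark}

Let $G^\jp_t = \int_0^t \int g \dd \tN$, and let $\bG$ be the It\^o lift of $G = (\tW,G^\jp)$.

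\begin{theorem}\label{thm:finite}
Let $2 < p < \gamma \leq 3$, and suppose that Assumption~\ref{ass:expansion} holds. Then there is a robust map $\Theta$ on $\sV^p(\R^{d_Y + d_g})$ such that $\pi_t = \Theta_t(\bG)$ almost surely for each $t \in [0,T]$.
\end{theorem}

\begin{proof}
The \emph{bracket} of a rough path $\Eta$ is $[\Eta]_{s,t} = \eta_{s,t} \otimes \eta_{s,t} - \eta^{(2)}_{s,t} - (\eta^{(2)}_{s,t})^\top$. It is additive by Chen's relation, and it is a locally Lipschitz function of $\Eta$ in $p/2$-variation. For $\Eta \in \sV^p(\R^{d_Y + d_g})$, let $\Eta^\jp$ be the rough path formed by the last $d_g$ coordinates. Let $\mathsf A_i$ be the columns of $\mathsf A = (\Sigma,A)$, and define $V_t = \mathsf A \eta_t$ and
\begin{equation}\label{eq:driver}
\begin{split}
\V_{s,t} &= \sum_{i,l} (\D \mathsf A_l) \mathsf A_i \, \eta^{(2),il}_{s,t} + Q [\Eta^\jp]_{s,t} + \sum_{s < \tau \leq t} \Gamma(\cdot,\Delta \eta^\jp_\tau)\\
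&\quad - \int_s^t \int_{\U_2} \big( Q (g \otimes g) + \Gamma(\cdot,g) \big) \dd \nu_2 \dd \tau.
\end{split}
\end{equation}
The last three terms are additive, so Chen's relation for drivers holds. The last term, which we call the compensator, does not depend on $\Eta$. Its $C^{\gamma-1}_b$ norm is at most $C a(s,t)$. By \eqref{eq:Gamma} and H\"older's inequality,
\[
\sum_\tau \|\Gamma(\cdot,\Delta \eta^\jp_\tau) - \Gamma(\cdot,\Delta \tilde\eta^\jp_\tau)\|_{C^{\gamma-1}_b} \leq C \|\eta - \tilde\eta\|_p \big( \|\eta\|_p + \|\tilde\eta\|_p \big)^{p-1}.
\]
Hence $\Eta \mapsto \bV$ maps into $\sV^p(C^\gamma_b)$ and is Lipschitz on bounded sets. We define $\Theta(\Eta)$ as the value at $\bV$ of the map in Theorem~\ref{thm:extension}, and (R1) and (R2) follow.

Apart from the compensator, which is continuous in time, the construction commutes with time changes. So convergence in $\sigma_{p,[0,t]}$ implies that the drivers are bounded and converge in $J_1$. This gives (R3).

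Finally, for $\Eta = \bG$, It\^o's product formula gives $[\bG^\jp]_{s,t} = \sum_{s < \tau \leq t} \Delta G^\jp_\tau \otimes \Delta G^\jp_\tau$. The last three terms in \eqref{eq:driver} then add up to $\int_s^t \int (f - A g) \dd \tN$. Therefore $\cE_{s,t}$ is the first term in \eqref{eq:driver}, which is centred with $L^2$ norm at most $C a(s,t)$. We conclude by Proposition~\ref{prop:consistency} and \eqref{eq:KS}.
\end{proof}

\subsection{Additive noise: when the observation itself suffices}

Let $d = d_Y$, $\U_2 = \R^d \setminus \{0\}$, $\sigma_2 = \mathrm{Id}$ and $f_3(u) = u$. Suppose that Assumption~\ref{ass:expansion} holds with $g(t,u) = u$. We write $A_X$, $\mathrm{Id}$ and $A_I$ for the three blocks of $A$, the $Y$-components of $Q$ and $\Gamma$ being zero. Thus $A_X = \partial_u f_2|_{u=0}$ and $A_I = \partial_u \log \lambda|_{u=0}$.

We now have $Y = y_0 + \tW + G^\jp$, so the filtration hypothesis is automatic. Theorem~\ref{thm:finite} represents the filter through the joint lift of the continuous and jump parts of $Y$. We ask whether the It\^o lift $\bY$ of $Y - y_0$ is enough.

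A \emph{small jump direction} is a limit of $z_n/|z_n|$, where $z_n \in \supp \nu_2 \setminus \{0\}$ and $z_n \to 0$. Let $\cS \subset \R^d$ be the span of these directions, with $\cS = \{0\}$ if there are none. We consider the condition
\begin{equation}\label{eq:support}
\supp \nu_2 \cap \{|z| < \epsilon_0\} \subset \cS \quad \text{for some } \epsilon_0 > 0.
\end{equation}
It holds for every $\nu_2$ if $d = 1$, and more generally if the components of $G^\jp$ are independent. It also holds if $\nu_2$ has a positive density near the origin, or if it vanishes near the origin.

\begin{theorem}\label{thm:iff}
In this setting, under \eqref{eq:support}, the following are equivalent.
\begin{itemize}
\item[(a)] For every $y_0$, every law of $X_0$, every $t \in (0,T]$ and every $F \in C^1_b$, there is a continuous function $\Psi \colon \sV^p(\R^d) \to \R$ such that $\pi_t(F) = \Psi(\bY)$ for almost every path of $Y$.
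\item[(b)] For every $y_0$ and every law of $X_0$, there is a robust map $\Theta$ on $\sV^p(\R^d)$ such that $\pi_t = \Theta_t(\bY)$ almost surely for each $t$.
\item[(c)] For every $z \in \cS$, we have $(A_X - \sigma_1) z \equiv 0$, and $(A_I - h^\top) z$ does not depend on $x$.
\end{itemize}
The implication (a) $\Rightarrow$ (c) holds without \eqref{eq:support}.
\end{theorem}

\begin{proof}
Clearly (b) implies (a).

\emph{(c) $\Rightarrow$ (b).}
Let $\Pi$ be the orthogonal projection onto $\cS$, and let $\chi$ be a smooth function supported in $\{|z| < \epsilon_0\}$ which equals $1$ near the origin. By (c), we have $(A - \Sigma) \Pi z = (0,0,c(y) z)$ for some $c \in C^\gamma_b$. Let $f'(\cdot,z) = f(\cdot,z) - (0,0,c(y) z)$. By \eqref{eq:support}, for $z \in \supp \nu_2$,
\[
f'(\cdot,z) = \Sigma z + Q(z \otimes z) + \Gamma'(\cdot,z), \qquad \Gamma'(\cdot,z) := \Gamma(\cdot,z) + (1 - \chi(z)) (A - \Sigma)(z - \Pi z),
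\]
and $\Gamma'$ satisfies \eqref{eq:Gamma}. Replacing $f$ by $f'$ in \eqref{eq:full} leaves $S$ unchanged, and subtracts $\int_0^t c(Y_{s-}) \dd G^\jp_s$ from $I_t$. This term is $\cF^Y_t$-measurable, so \eqref{eq:KS} is unaffected.

For $\Eta \in \sV^p(\R^d)$, we define a driver by $V_t = \Sigma \eta_t$ and
\begin{align*}
\V_{s,t} &= \sum_{i,l} (\D \Sigma_l) \Sigma_i \, \eta^{(2),il}_{s,t} + Q \big( [\Eta]_{s,t} - (t-s) \mathrm{Id} \big) + \sum_{s < \tau \leq t} \Gamma'(\cdot,\Delta \eta_\tau)\\
&\quad - (t-s) \int_{\U_2} \big( Q(u \otimes u) + \Gamma'(\cdot,u) \big) \, \nu_2(\d u).
\end{align*}
We have $\Delta Y = \Delta G^\jp$ and $[\bY]_{s,t} - (t-s) \mathrm{Id} = [\bG^\jp]_{s,t}$. The proof of Theorem~\ref{thm:finite} now applies, with $f'$ in place of $f$.

\emph{(a) $\Rightarrow$ (c).}
The idea is to hide a drift in many small jumps and remove it from the Brownian motion. This barely changes $\bY$, but it changes $\bG$ by a fixed amount.

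\emph{Step 1: translations.}
Let $\Eta$ be a rough path and $\psi$ a c\`adl\`ag path of bounded variation with $\psi_0 = 0$. Let $T_\psi \Eta$ be the rough path with first level $\eta + \psi$ and second level
\[
\eta^{(2)}_{s,t} + \int_s^t \eta_{s,\tau-} \otimes \d \psi_\tau + \int_s^t \psi_{s,\tau-} \otimes \d (\eta + \psi)_\tau.
\]
These integrals are limits of left-point Riemann sums, by summation by parts and dominated convergence. Since $\frac1p + \frac23 > 1$, Young's inequality bounds each of them by the product of a $p$-variation and a $\frac32$-variation over $[s,t]$. Hence, on bounded sets,
\begin{equation}\label{eq:translation}
\|T_\psi \Eta - T_{\tilde\psi} \tilde\Eta\|_p \leq C \big( \|\Eta - \tilde\Eta\|_p + \|\psi - \tilde\psi\|_{3/2} \big).
\end{equation}
We fix a sequence of partitions with vanishing mesh along which the Riemann sums of $G$ converge uniformly, almost surely, to its It\^o lift. This realises the lift as a function of the path. For this function, the lift of $G + \psi$ is $T_\psi \bG$.

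\emph{Step 2: an invariance.}
Fix $t$, $F$, $\theta > 0$, and a small jump direction $z_* = \lim z_n/|z_n|$. Let $\Psi$ be as in (a), and $\Theta$ as in Theorem~\ref{thm:finite}. Put $\phi^t_s = \theta z_* (s \wedge t)/t$ and $N_n = \lceil \theta/|z_n| \rceil$.

For $i = 1,\ldots,N_n$, let $\tau_i$ be uniform on $((i-1)t/N_n, it/N_n)$, and let $u_i$ have the law $\nu_2$ conditioned on the ball with centre $z_n$ and radius $|z_n|^2$. For large $n$ this ball has finite positive measure. We take these variables to be independent of each other and of $G$, and set $\psi^n = \sum_i u_i \mathbf 1_{[\tau_i,T]}$. Then $\psi^n \to \phi^t$ uniformly, with bounded total variation, and hence in $\frac32$-variation.

By the multivariate Mecke formula \cite[Theorem~4.4]{LP}, adding to a Poisson measure finitely many independent points, whose laws have densities with respect to the intensity, gives an absolutely continuous law. Together with the Cameron--Martin theorem, this shows that the law of $(\tW - \phi^t, G^\jp + \psi^n)$ is absolutely continuous with respect to that of $G$. The identity $\Psi(\bY) = \Theta_t(\bG)(F)$ holds for almost every path of $G$, so it also holds for the perturbed path. That is, almost surely,
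\[ \Psi(T_{\psi^n - \phi^t} \bY) = \Theta_t(T_{(-\phi^t,\psi^n)} \bG)(F). \]
Letting $n \to \infty$, and using \eqref{eq:translation} and the continuity of both maps, we obtain
\begin{equation}\label{eq:invariance}
\Theta_t(\bG)(F) = \Psi(\bY) = \Theta_t(T_{(-\phi^t,\phi^t)} \bG)(F) \quad \text{almost surely.}
\end{equation}

\emph{Step 3: short times.}
Let $t \searrow 0$ along a sequence. Almost surely $\|\bG\|_{p,[0,t]} \to 0$, by right-continuity, Lemma~\ref{lem:lift} and interpolation. Since $\Theta_t$ depends only on the path up to time $t$, (R1) holds for it with norms taken over $[0,t]$. By \eqref{eq:translation}, we may therefore replace $\bG$ by the zero rough path in the two outer terms of \eqref{eq:invariance}, with an error which tends to zero. We may similarly drop the compensator from \eqref{eq:driver}.

With $v = (A - \Sigma) z_*$, the driver on the right-hand side is then given on $[0,t]$ by
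\[
V_{s,s'} = \theta \frac{s' - s}{t} v, \qquad \V_{s,s'} = \frac12 \Big( \theta \frac{s' - s}{t} \Big)^2 (\D v) v.
\]
By (D2), discretising it into $N$ equal steps changes $\Theta_t$ by an amount which vanishes as $N \to \infty$, uniformly in $t$. For fixed $N$, the term $H$ in \eqref{eq:step} vanishes as $t \to 0$. Hence $\xi_t$ converges in probability to the $N$-th iterate of the map $\mathrm{id} + \frac{\theta}{N} v + \frac{\theta^2}{2N^2} (\D v) v$, applied to $\xi_0$. As $N \to \infty$, this iterate converges to the value $(S^\theta,I^\theta)$ at time $\theta$ of the flow of $v$ started at $\xi_0$. The left-hand side corresponds to $\theta = 0$. We conclude that
\[
\bE[F(S_0)] = \frac{\bE[F(S^\theta) e^{I^\theta}]}{\bE[e^{I^\theta}]} \qquad \text{for all } \theta > 0 \text{ and } F \in C^1_b.
\]
Taking $X_0 = x$ deterministic gives $S^\theta = (x,y_0)$ for all $\theta$, so that $(A_X - \sigma_1)(x,y_0) z_* = 0$. As this holds for every $x$, we have $S^\theta = S_0$ and $I^\theta = \theta (A_I - h^\top)(S_0) z_*$ for any initial law. Taking $X_0$ uniform on two points shows that $(A_I - h^\top)(x,y_0) z_*$ has the same value at both. Since $y_0$ is arbitrary and the directions $z_*$ span $\cS$, this proves (c).
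\end{proof}

If the jumps of $Y$ are bounded away from zero, then (c) is vacuous and $\bY$ always suffices. In contrast, arbitrarily small jumps destroy robustness in the simplest model, however rare they are.

\begin{corollary}\label{cor:merton}
Let $d = 1$ and $\d Y_t = h(X_t) \dd t + \d W_t + \d G^\jp_t$, where $h \in C^3_b$ is not constant and $\sigma_1 = f_2 = 0$, $\lambda = 1$. Suppose that $\nu_2$ charges every neighbourhood of the origin. Then, for some initial data and some $t$ and $F \in C^1_b$, the filter $\pi_t(F)$ has no version which is continuous in $\bY$. In particular, it has none which is continuous in $Y$ for the uniform topology.
\end{corollary}

\begin{proof}
Here $\cS = \R$ and $A_I = 0$, so (c) fails.
\end{proof}

We do not determine the exact criterion when \eqref{eq:support} fails, that is, when the small jumps approach the origin tangentially to a proper subspace without lying in it.

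\subsection{On the hypotheses}

The first example shows that no polynomial moment of $X_0$ can replace the tail condition in Theorem~\ref{thm:general}.

\begin{example}\label{ex:tails}
Let $d_X = d_Y = 1$, $\sigma_2 = 1$ and $h = 0$. Let $X$ be constant in time, with $\P(X_0 = n) \propto n^{-q}$ for $n \in \N$, where $q > 1$ is arbitrary. Take $\U_2 = \N$, $\nu_2(\{n\}) = 2^{-n}$, $f_3(n) = 1/n$ and $\log \lambda(x,n) = \phi(x - n)$, where $\phi$ is smooth and supported in $(-1,1)$ with $\phi(0) = 1$. The posterior weight of the point $n$ is proportional to
\[ n^{-q} \exp \big( N_2((0,t] \times \{n\}) - (e - 1) 2^{-n} t \big). \]
Add $\lceil \log^2 n \rceil$ atoms with mark $n$ to $N_2$, at independent uniform times in $(0,t)$. The new law is absolutely continuous, and the posterior probability of $\{X_0 = 1\}$ tends to zero as $n \to \infty$. On the other hand, $\|f(\cdot,n)\|_{\cW_r} \leq C n^{-2/r}$, so $\bZ$ is translated by a path whose total variation tends to zero. A version of $\pi_t(\phi(\cdot - 1))$ continuous on $\sV^p(\cW_r)$ would thus vanish almost surely, whereas this quantity is positive.
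\end{example}

The second example shows that the threshold $\gamma > p$ cannot be lowered for the coefficient $h$, except possibly to $\gamma = p$. In particular, $h \in C^2_b$ is not enough for a Lipschitz estimate when $p > 2$.

\begin{example}\label{ex:regularity}
Let $d_X = d_Y = 1$ and $\sigma_1 = \sigma_2 = 1$, with $\tilde b_1 = \sigma_0 = 0$ and no jumps. Let $X_0$ be uniform on $\{0,1\}$. For $2 \leq \beta < p$, take $h \in C^\beta_b$ with $h'(x) = |x|^{\beta-1}$ near $0$ and $h = 0$ near $1$. Consider rough paths with $\eta^{(2)}_{s,t} = \frac12 \eta_{s,t}^2 + c_{s,t}$, where $\eta$ and $c$ are piecewise linear. The rough equations are then explicit:
\[
X = X_0 + \eta, \qquad I_T = \int_0^T h(X_s) \dd \eta_s + \int_0^T h'(X_s) \dd c_s - \frac12 \int_0^T h(X_s)^2 \dd s.
\]
Let $(\eta,c)$ vanish on $[0,T/2]$, and then run $n = \lfloor \theta \epsilon^{-p} \rfloor$ times anticlockwise around the rectangle $[0,\epsilon] \times [0,\epsilon^2]$. Let $\tilde\eta$ decrease linearly to $-\epsilon$ on $[0,T/2]$ and equal $\eta - \epsilon$ afterwards, with $\tilde c = c$. For small $\theta$ and $\epsilon$, both rough paths lie in any given neighbourhood of zero, and their distance is $O(\epsilon)$.

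If $X_0 = 1$, then $I_T = \tilde I_T = 0$. If $X_0 = 0$, then $I_T$ and $\tilde I_T$ equal $\pm n \epsilon^{\beta+1} + O(\epsilon)$. The posterior probabilities therefore differ by a quantity of order $\epsilon^{1 + \beta - p}$, which is much larger than $\epsilon$.
\end{example}

\appendix

\section{Auxiliary proofs}

\subsection{Proofs of Lemmas~\ref{lem:sewing} and \ref{lem:JN}}\label{app:discrete}

\begin{proof}[Proof of Lemma~\ref{lem:sewing}]
We show by induction on $j - i$ that the bound on $\E_i \cR_{i,j}$ holds with a constant $C_1$, and the bound on $\cR_{i,j}$ with a constant $C_2$. For $j - i \leq 1$ we have $\cR_{i,j} = 0$. Otherwise, let $w = w(i,j)$, and let $l$ be the largest index in $[i,j)$ with $w(i,l) \leq w/2$. By superadditivity, $w(l+1,j) \leq w/2$. Moreover,
\[
\cR_{i,j} = \cR_{i,l} + \cR_{l+1,j} - \delta \cA_{i,l,j} - \delta \cA_{l,l+1,j}.
\]
It follows that $\|\E_i \cR_{i,j}\|_{L^n} \leq (2^{1-\theta_2} C_1 + 2) K w^{\theta_2}$. The variables $\cR_{i,l} - \E_i \cR_{i,l}$ and $\cR_{l+1,j} - \E_{l+1} \cR_{l+1,j}$ are orthogonal given $\cF_i$. Since $w \leq 1$, we obtain
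\[
\|\cR_{i,j}\|_{2,n,i} \leq \big( 2^{\frac12 - \theta_1} C_2 + 2 C_1 + 2 \big) K w^{\theta_1}.
\]
As $2^{1-\theta_2} < 1$ and $2^{\frac12 - \theta_1} < 1$, we can choose $C_1$ and then $C_2$ to close the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:JN}]
The first hypothesis extends to stopping times, since these take finitely many values. So $\E_\sigma |U_\tau - U_\sigma| \leq 2c$ for stopping times $\sigma \leq \tau \leq N$. Let $\tau_0 = 0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $|U - U_{\tau_j}| \geq 4c$, or $\infty$ if there is none. Markov's inequality gives $\P(\tau_j < \infty \,|\, \cF_0) \leq 2^{-j}$. On $\{\tau_j < \infty = \tau_{j+1}\}$, the bound on the increments gives $\max_i |U_i - U_0| \leq 5c(j+1)$. The expectation in question is thus at most $\sum_{j \geq 0} 2^{-j} e^{(j+1)/2} < 10$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lift}}\label{app:lift}

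The spaces $E$ and $E'$ are isomorphic to closed subspaces of separable $L^r$ spaces with $r \geq 2$, and so have martingale type 2. In such a space, the integrals of predictable $\phi$ and $\psi$ against $\tW$ and $\tN$ have c\`adl\`ag versions, and
\begin{equation}\label{eq:type2}
\E \sup_{t \leq T} \bigg\| \int_0^t \phi \dd \tW + \int_0^t \int \psi \dd \tN \bigg\|^2 \leq C \, \E \int_0^T \bigg( \|\phi_s\|^2 + \int \|\psi_s\|^2 \dd \nu_2 \bigg) \dd s,
\end{equation}
provided the right-hand side is finite; see \cite{NV} and \cite{ZBL}. Thus $Z$ and $\Z$ are well-defined and c\`adl\`ag, and Chen's relation holds. To bound the variation we count oscillations, in the manner of \cite{Manstavicius} and \cite{FS}.

Let $|\bZ_{s,t}| = \|Z_{s,t}\| + \|\Z_{s,t}\|^{1/2}$. For a stopping time $\tau$ and $\ell > 0$, let $\tau' = T \wedge \inf\{t \geq \tau : a(\tau,t) \geq \ell\}$. We apply \eqref{eq:type2} on $(\tau,\tau']$, with integrands multiplied by the indicator of an event in $\cF_\tau$, first to $Z$ and then to $\Z$. This gives
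\[ \E_\tau \sup_{\tau \leq t \leq \tau'} |\bZ_{\tau,t}|^2 \leq C \ell. \]
For $\epsilon > 0$, let $\tau_0 = 0$ and $\tau_{j+1} = \inf\{t \in (\tau_j,T] : |\bZ_{\tau_j,t}| > \epsilon\}$, with $\inf \emptyset = \infty$. Let $n_\epsilon$ be the number of finite $\tau_j$, and choose $\ell = \epsilon^2/(2C)$. On $\{\tau_j < \infty\}$, the event $\{\tau_{j+1} > \tau_j'\}$ has conditional probability at least $\frac12$. On this event, either $\tau_{j+1} = \infty$ or $a(\tau_j,\tau_{j+1}) \geq \ell$, so it occurs for at most $1 + a(0,T)/\ell$ indices $j$. Hence $\E n_\epsilon \leq C(1 + \epsilon^{-2})$.

By Chen's relation, $|\bZ_{s,t}| \leq C_0 \epsilon$ whenever $\tau_j \leq s \leq t < \tau_{j+1}$. So any partition contains at most $n_\epsilon$ intervals with $|\bZ_{s,t}| > C_0 \epsilon$. Consequently, for every partition $\cP$,
\[
\sum_{[s,t] \in \cP} |\bZ_{s,t}|^p \leq n_1 \sup_{s \leq t} |\bZ_{s,t}|^p + \sum_{i \geq 0} (C_0 2^{-i})^p \, n_{2^{-i-1}}.
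\]
The first term is almost surely finite, and the series has finite expectation because $p > 2$. \qed

\end{document}
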